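# Smooth and fractal basin boundaries in the Hill's type lunar problem with strong potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the planar Hill problem with a gravitational potential of order $r^{-\alpha}$, $\alpha\ge2$. First, we prove the no-return conjecture of Deng and Ibrahim, on an explicit energy interval, and we find the rate of every escape at negative energy. Second, on another explicit interval above the ground state energy, we show that the boundaries between collision and escape are analytic surfaces. Third, we show that this smoothness does not persist. For every $\alpha>2$ and all negative energies close to zero, the flow has positive topological entropy and the basin boundaries are fractal.

## 1 Introduction

For a potential of order $r^{-\alpha}$, the exponent $\alpha=2$ separates weak forces from strong ones. Deng and Ibrahim [1] studied Hill's problem with a strong force, adapting the ground state method of Nakanishi and Schlag [2]. They separated collision from global existence up to the energy $E^*$ of the Lagrange points. For energies at most an unspecified small amount above $E^*$, they proved that a solution ejected inwards from a Lagrange point collides. They conjectured that a solution ejected outwards escapes without returning. Quasi-homogeneous potentials were later considered in [3].

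Deng, Ibrahim and Zotos [4] investigated the problem numerically. They observed the no-return property, exponential scattering, and smooth basin boundaries for strong forces. They also announced a result of Deng, Ibrahim and Nakanishi, according to which exponential scattering is generic among global solutions when $\alpha>2$. We have not seen that manuscript, and Theorem 2 below may overlap with it. We know of no earlier proof of the conjecture, or of smoothness above $E^*$.

The Newtonian case is very different. Liu and Salomão [5] proved that, just above $E^*$, infinitely many trajectories are asymptotic in both time directions to the pair of Lyapunov orbits. Transverse heteroclinic cycles at particular energies were obtained with computer assistance in [6].

In this paper we turn the three observations of [4] into theorems and find limits to two of them. Scattering at negative energy is polynomial when $\alpha=2$, and smoothness fails near zero energy for every $\alpha>2$. No computer calculation is used.

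Our general tools are classical. They are isolating blocks and the local theory of the neck [7, 8], quadratic forms as a test for hyperbolicity [9], and topological horseshoes obtained by stretching paths [10, 11]. The use of the moment of inertia follows [1]. The chaos comes from long excursions, as in the Sitnikov problem [12].

Section 2 presents the model and the results. Section 3 treats the no-return property and scattering. Sections 4 and 5 classify orbits above the ground state energy and near zero energy. Section 6 contains our conclusions.

## 2 Presentation of the problem and of the results

Throughout, $\alpha\ge2$ and $m=\alpha+2$. We divide the lengths of [1, 4] by $\alpha^{1/m}$, and hence their energies by $\alpha^{2/m}$. With
$$r=\sqrt{x^2+y^2},\qquad w=r^{-m},\qquad \Phi=\Phi(r)=\frac m\alpha r^{-\alpha},$$
the equations of motion become
$$\ddot x-2\dot y=mx(1-w),\qquad \ddot y+2\dot x=-myw. \tag{1}$$
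On the three-dimensional level $M_E$ of energy $E$, the speed $v$ satisfies
$$v^2=2E+mx^2+2\Phi. \tag{2}$$
The system is invariant under $(x,y)\mapsto(-x,-y)$ and under the reversal $(x,y,t)\mapsto(x,-y,-t)$. Its equilibria, the *ground states*, are $\pm Q=(\pm1,0,0,0)$. In [1], inward and outward ejection are distinguished by the sign of $W=m(x^2-r^{-\alpha})$. A solution can cease to exist only by collision, that is, $r\to0$ in finite time.

**Definition.** The *collision basin* $\mathcal B_0\subset M_E$ consists of the data whose solutions collide in forward time. The *escape basins* $\mathcal B_\pm\subset M_E$ consist of the data with $x(t)\to\pm\infty$ as $t\to\infty$.

We shall use the constants
$$E^*=-\frac{m^2}{2\alpha},\qquad \rho=\Big(2+\frac2{\sqrt m}\Big)^{-1/m},\qquad E_1=-\Phi(\rho)=-\frac m\alpha\Big(2+\frac2{\sqrt m}\Big)^{\alpha/m}.$$
Note that $\Phi=\beta w^{1/\beta}$ with $\beta=m/\alpha\in(1,2]$, and this expression is convex in $\beta$. Hence $\Phi(\rho)\le\max\{3,2\sqrt3\}$, and
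$$E^*\le-4<E_1<0.$$
For $E<E_1$ we define the two *necks*
$$\mathcal N_\pm=\{r\ge\rho,\ 0<\pm x\le b\}\subset M_E,$$
where $b>1$ is any number allowed by Lemma 2 below.

**Theorem 1 (No-return).** *Let $\alpha\ge2$ and $E<E_1$.*

1. *Every solution collides, escapes, or eventually stays in a compact subset of one neck.*
2. *A solution that leaves a neck never enters either neck again. It collides if it leaves through $r=\rho$, and it escapes if it leaves through $|x|=b$.*

*Moreover, every sufficiently small phase space ball $\mathcal U$ about $Q$ contains a ball $\mathcal U'$ about $Q$ with the following property. A solution that starts in $\mathcal U'$ and leaves $\mathcal U$ never returns to $\mathcal U'$. It escapes if $W>0$ at its first exit, and it collides if $W<0$ there.*

The case $W>0$ is the no-return property conjectured in [1].

**Theorem 2 (Rate of scattering).** *Let $\alpha\ge2$ and $E<0$. Every solution whose position is unbounded in forward time lies in $\mathcal B_+\cup\mathcal B_-$. For some $C\neq0$ it satisfies*
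$$x=Ce^{\lambda t}+O(1),\quad y=-\frac{2C}\lambda e^{\lambda t}+O(t)\qquad\text{if }\lambda:=\sqrt{\alpha-2}>0,$$
$$x\sim Ct^2,\quad y\sim-\tfrac23Ct^3\qquad\text{if }\alpha=2.$$

**Theorem 3 (Smooth boundaries).** *For every $\alpha\ge2$ there is $E_0\in(-4,E_1]$ such that the following holds for $E^*<E<E_0$. The only solutions defined and bounded on $\mathbb R$ are two hyperbolic periodic orbits $\gamma_\pm\subset\mathcal N_\pm$. Their stable manifolds $\mathcal W^s_\pm$ are embedded real-analytic surfaces, closed in $M_E$, and*
$$M_E=\mathcal B_-\sqcup\mathcal W^s_-\sqcup\mathcal B_0\sqcup\mathcal W^s_+\sqcup\mathcal B_+,\qquad \partial\mathcal B_\pm=\mathcal W^s_\pm,\qquad\partial\mathcal B_0=\mathcal W^s_+\cup\mathcal W^s_-.$$
*In particular, there are no homoclinic or heteroclinic orbits.*

**Theorem 4 (Fractal boundaries).** *For every $\alpha>2$ there is $E_2<0$ such that the following holds for $E_2\le E<0$.*

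1. *For every $(\omega_n)\in\{+,-\}^{\mathbb Z}$ there is a bounded solution on $\mathbb R$ whose successive intersections with the $x$-axis have $\operatorname{sign}x=\omega_n$. The flow has positive topological entropy on a compact invariant set.*
2. *The set $\partial\mathcal B_0\cap\partial\mathcal B_+\cap\partial\mathcal B_-$ has Hausdorff dimension greater than $2$.*

For $\alpha=3$, the energies $E^*$, $-4$ and $E_1$ become approximately $-6.47$, $-6.21$ and $-4.89$ in the units of [4]. Theorem 3 therefore covers the levels $-6.4$ and $E^*+0.15$ computed there. As $\alpha\to\infty$, the interval $(E^*,-4]$ fills a proportion of $(E^*,0)$ that tends to one.

## 3 No-return property and scattering

Put $I=r^2/2$ and $p=\dot y+2x$. From (1) and (2),
$$\ddot I=v^2+2(x\dot y-y\dot x)+mx^2-\alpha\Phi, \tag{3}$$
$$\dot p=-myw,\qquad\ddot x=\lambda^2x+2p-mxw, \tag{4}$$
$$\dot x^2=\lambda^2x^2+4px-p^2+2\Phi+2E. \tag{5}$$

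### 3.1 Two barriers

For $0<r\le1$, define $\Omega\ge0$ by $\Omega^2+2\Omega=m(w-1)$, and let
$$e_{\rm in}(r)=\tfrac12r^2\Omega^2-\tfrac m2r^2-\Phi(r).$$
Differentiation gives $e_{\rm in}'=\Omega\,\big(r^2(\Omega+1)\big)'$. The function $r^4(\Omega+1)^2=mr^{4-m}-(m-1)r^4$ is strictly decreasing, so $e_{\rm in}$ is too. Also $e_{\rm in}(1)=E^*$, and $e_{\rm in}(0^+)=+\infty$ if $\alpha>2$. At $r=\rho$ we have $\Omega=\sqrt m$, so $e_{\rm in}(\rho)=E_1$.

**Lemma 1.** *If $r_0<1$ and $E<e_{\rm in}(r_0)$, then $\ddot I\le-2(e_{\rm in}(r_0)-E)$ wherever $r\le r_0$. Hence $D_0=\{r\le r_0,\ \dot r\le0\}$ is forward invariant and contained in $\mathcal B_0$.*

*Proof.* By (2), $v^2\le r^2\Omega^2-2(e_{\rm in}(r)-E)$, so $v<r\Omega$. Since $\alpha\Phi=mr^2w$, equation (3) gives
$$\ddot I\le(v^2-r^2\Omega^2)+2r(v-r\Omega)\le-2(e_{\rm in}(r)-E).\qquad\square$$

For $x\ge1$, let
$$U(x)=\tfrac m2x^2+\Phi(x),\qquad e_{\rm out}(x)=\tfrac18U'(x)^2-U(x).$$
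Since $U'(1)=0$ and $U''>m\ge4$, we have $e_{\rm out}'=U'(U''-4)/4>0$ for $x>1$. Also $e_{\rm out}(1)=E^*$. The limit of $e_{\rm out}$ at infinity is $+\infty$ if $\alpha>2$ and $0$ if $\alpha=2$. Thus the next lemma applies to every $E<0$.

**Lemma 2.** *If $b>1$ and $E<e_{\rm out}(b)$, then*
$$\pm\ddot x\ge\frac{4(e_{\rm out}(b)-E)}{U'(|x|)}>0\qquad\text{wherever }\pm x\ge b.$$
*Hence $D_\pm=\{\pm x\ge b,\ \pm\dot x\ge0\}$ is forward invariant and contained in $\mathcal B_\pm$.*

*Proof.* Let $x\ge b$. Since $r\ge x$, equations (1) and (2) give
$$\ddot x\ge U'-2v,\qquad 4v^2\le8(E+U)=U'^2-8(e_{\rm out}(x)-E).$$
Therefore $2v<U'$ and $\ddot x\ge(U'^2-4v^2)/(2U')$. The case $x\le-b$ is symmetric. $\square$

A solution in $D_0$ or $D_\pm$ enters the interior of that set immediately. Every solution in a basin eventually enters the corresponding set. Thus the basins are open whenever these lemmas apply.

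**Lemma 3.** *Let $E\le-\varepsilon<0$ and $b>0$. If $|x|\le b$ for all $t\ge0$, then $y$ is bounded for $t\ge0$. If $|x|\le b$ for all $t\in\mathbb R$, then $|y|$ is bounded by a constant depending only on $\alpha,\varepsilon,b$.*

*Proof.* For large $Y$, we have $v^2\le mx^2-\varepsilon$ in the region $|x|\le b$, $|y|\ge Y$. There $x\ne0$ and, increasing $Y$ if necessary,
$$\operatorname{sign}(x)\,\ddot x\ge2(\sqrt m|x|-v)-mbY^{-m}\ge\frac{\varepsilon}{2\sqrt m\,b}.$$
Since $v\le\sqrt m\,b$, every visit to the region has uniformly bounded duration and length. $\square$

### 3.2 Proof of Theorem 1

Take $r_0=\rho$. Where $r\ge\rho$, equation (2) gives $mx^2\ge2(E_1-E)>0$. So the necks are disjoint closed sets with union $\{r\ge\rho,\ |x|\le b\}$. A solution can leave $\mathcal N_\pm$ only by entering $D_0$ or $D_\pm$, which proves part 2.

Suppose a solution never enters $D_0\cup D_+\cup D_-$. By Lemmas 1 and 2 it leaves $\{r\le\rho\}\cup\{|x|\ge b\}$ in finite time, and it cannot come back. Lemma 3 now proves part 1.

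Let $\Lambda_E$ be the union of the complete orbits contained in $\mathcal N_+$. It lies in the interior of the neck and does not depend on the choice of $b$. By Lemma 3, the union of the $\Lambda_E$ over a compact interval of energies below $E_1$ is compact. In particular, $\Lambda_E$ is compact and upper semicontinuous in $E$.

If $E\le E^*$, apply Lemma 2 at a maximum of $x$ on $\Lambda_E$ and Lemma 1 at a minimum of $r$. We get $x\le1\le r$ on $\Lambda_E$. Then (2) gives $v^2\le2(E-E^*)$, with equality only if $x=r=1$. Hence
$$\Lambda_E=\emptyset\quad(E<E^*),\qquad\Lambda_{E^*}=\{Q\}. \tag{6}$$

For the last assertion, let $\overline{\mathcal U}\subset\{r>\rho,\ 0<x<b\}$. Suppose there are counterexamples for a sequence of balls $\mathcal U'$ shrinking to $Q$. Their first exit times tend to infinity. Along a subsequence, their exit points converge to a point $\Gamma\in\partial\mathcal U\cap M_{E^*}$ whose backward orbit stays in $\overline{\mathcal U}$. By (6), the forward orbit of $\Gamma$ reaches the interior of $D_0$ or $D_+$.

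By (2), the only points of $M_{E^*}$ with $|x|\le1\le r$ are $\pm Q$. So the orbit of $\Gamma$ stays either in $x>1$, where $W>0$, or in $r<1$, where $W<0$. It reaches $D_+$ in the first case and $D_0$ in the second. Nearby orbits do the same and keep a fixed positive distance from $Q$. This is a contradiction. $\square$

### 3.3 Proof of Theorem 2

By Lemma 3, $x$ is unbounded, so the solution enters $D_+$ or $D_-$. By symmetry assume it enters $D_+$. Then $x$ grows at least linearly, and (4) gives
$$p=p_\infty+O(t^{-\alpha}),\qquad\ddot x-\lambda^2x=2p_\infty+O(t^{-\alpha}).$$
If $\lambda>0$, it follows that $x=Ce^{\lambda t}+O(1)$, and $C>0$ because $x\to\infty$.

If $\alpha=2$, then $p_\infty\ge0$. Were $p_\infty=0$, we would have $x=O(t)$ and $px\to0$, and (5) would give $\dot x^2\to2E<0$. Hence $x\sim p_\infty t^2$ with $p_\infty>0$.

In both cases the formula for $y$ follows from $\dot y=p-2x$. $\square$

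## 4 Orbit classification above the ground state energy

In this section $\theta$ is the polar angle, and
$$c=\cos\theta,\quad s=\sin\theta,\quad u=r^{-2},\quad\delta=m-4,\quad\mu=(8-2\Phi)u.$$
For $E\le-4$, equation (2) and $\Phi(\rho)<4$ show that on the necks
$$mc^2\ge mc^2-\dot r^2/r^2\ge\mu>0. \tag{7}$$

### 4.1 Location of the bounded orbits

**Lemma 4.** *Let $E\le-4$. On $\Lambda_E$ we have $u>5/6$ and $mw>6\alpha/m$. If $m\le6$, we also have $u<6/5$ and $m-\mu\le0.16+0.712\,\delta$.*

*Proof.* Since $U'(3/2)\ge6m/5$ and $\Phi(3/2)<1$, we have $e_{\rm out}(3/2)\ge0.18m^2-1.125m-1>-4$. Hence $x<3/2$ on $\Lambda_E$.

Consider a maximum of $x+y$ on $\Lambda_E$, and suppose $r\ge2$ there. Then $2\Phi\le1$ and $v^2\le\frac32mx-7$, so $2\sqrt2\,v\le\frac23v^2+3\le mx-\frac53$. Thus
$$\ddot x+\ddot y\ge mx-2\sqrt2\,v-\sqrt2\,m\,2^{1-m}\ge\tfrac53-\tfrac{\sqrt2}2>0,$$
which is impossible. Using the reversal, we get $r\le x+|y|<2\sqrt2$ on $\Lambda_E$.

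At a maximum of $r$ on $\Lambda_E$, equations (2) and (3) give
$$0\ge\ddot I\ge2v^2-2rv-2E-m\Phi\ge8-\big(\tfrac12r^2+m\Phi\big).$$
The last bracket is convex in $r^2$, and $m\Phi\le(\alpha+6)r^{-\alpha}$. At $r^2=8$ the bracket is at most $5$. At $r^2=6/5$ it is less than $8$, because with $\kappa=\frac12\log\frac65>0.09$,
$$(\alpha+6)e^{-\kappa\alpha}\le e^{6\kappa-1}/\kappa<7.1.$$
So at the maximum $r^2<6/5$ and $m\Phi>7.4$, whence $mw=\alpha\Phi u>6\alpha/m$. The first two bounds follow on all of $\Lambda_E$.

Now let $m\le6$. The function $m-\mu=m-8u+\frac{2m}{m-2}u^{m/2}$ is convex in $u$. It is also convex in $m$, since its last term is log-convex. For $u\in\{5/6,6/5\}$ it is at most $0.16$ when $m=4$, and at most $1.584$ when $m=6$. Therefore
$$m-\mu\le Z:=0.16+0.712\,\delta\qquad\text{for }5/6\le u\le6/5.$$

It remains to show $u<6/5$ on $\Lambda_E$. At $u=6/5$ we have $w=1.44e^{\kappa\delta}\ge1.44+0.13\delta$, and so
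$$\Omega^2+2\Omega\ge1.76+0.96\delta+0.13\delta^2>1.54+1.29\delta\ge\tfrac95Z+\tfrac54\ge Z+2\sqrt Z.$$
The strict inequality holds because $0.33^2<4(0.22)(0.13)$. Thus $\Omega^2>m-\mu$, which is equivalent to $e_{\rm in}>-4$. Lemma 1, applied at a minimum of $r$ on $\Lambda_E$, finishes the proof. $\square$

**Lemma 5.** *Let $E\le-4$ and $f=8s^2c^2/(u^2+s^2)$. On $\Lambda_E$,*
$$(m-4)w+\frac{4(\mu-1)}m>\frac{(u+u^{-1})^2}4+\frac{2u^2}\mu+f. \tag{8}$$

*Proof.* Since $u^2\ge25/36$, we have $f\le2$ and $f\le\frac23+4s^2$. Indeed, these bounds follow from the positivity of $8s^4-6s^2+\frac{25}{18}$ and of $12s^4-\frac{41}9s^2+\frac{25}{54}$. Also, $(u+u^{-1})^2/4<1.04$ for $5/6\le u\le6/5$.

*Case 1: $m\le6$.* Lemma 4 and (7) give
$$mw\ge3+\delta/2,\qquad\mu\ge3.84+0.288\delta,\qquad ms^2\le0.16+0.712\delta.$$
After multiplication by $m$, the left side of (8) is at least $11.36+4.152\delta+\delta^2/2$. The right side is at most
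$$m\big(1.04+0.75+\tfrac23\big)+4ms^2\le10.48+5.308\delta.$$
The difference is at least $0.88-1.156\delta+\delta^2/2$, which has negative discriminant.

*Case 2: $m\ge6$ and $u\le1$.* Here $2\Phi\le3u$, so $\mu\ge8u-3u^2>9/2$. The left side is at least $6-22/m+48/m^2\ge11/3$. The right side is at most $1.04+4/9+2<11/3$.

*Case 3: $m\ge6$ and $u\ge1$.* Put $z=w^{1/3}$. Since $r\ge\rho$, we have $1\le u\le z\le\sqrt2$. Convexity in $\beta\in[1,3/2]$ gives $\Phi\le\max\{z^3,\frac32z^2\}=\frac32z^2$. Hence $\mu\ge u(8-3z^2)\ge2u$.

The left side is at least $(m-4)z^3+4(7-3z^2)/m$. This increases with $m$, so it is at least $2z^3-2z^2+14/3\ge14/3$. The right side is at most $9/8+\sqrt2+2<14/3$. $\square$

### 4.2 Hyperbolicity

**Lemma 6.** *For $E^*<E\le-4$, the set $\Lambda_E$ is hyperbolic for the flow on $M_E$.*

*Proof.* Let $\chi=\log r$ and $L=r^2(\dot\theta+1)$. Change time by $dt=r^2d\tau$, and write a prime for $d/d\tau$. This does not affect hyperbolicity on a compact set. The motion takes place on the zero level of the Hamiltonian
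$$H=\tfrac12\chi'^2+\tfrac12(L-r^2)^2-\tfrac m2r^4c^2-r^2\Phi-Er^2,$$
whose equations are
$$\chi''=2(E+L)r^2+2r^4(mc^2-1)-(\alpha-2)r^2\Phi,\qquad\theta'=L-r^2,\qquad L'=-mr^4sc.$$

Linearize this four-dimensional system along $\Lambda_E$, keeping the parameter $E$ fixed. Let $a,\varphi,\ell$ be the variations of $\chi,\theta,L$, and put $X=a'-2\chi'a$. Then
$$a''-2\chi''a=r^4\big[4(mc^2-1)+m(m-4)w\big]a+2r^2\ell-4mr^4sc\,\varphi,$$
$$\varphi'=\ell-2r^2a,\qquad\ell'=-mr^4(\varphi\cos2\theta+4sc\,a).$$
Consequently
$$(aX)'=X^2+r^4Aa^2+2r^2a\ell-4mr^4sc\,a\varphi,$$
where, by (7),
$$A=4(mc^2-\dot r^2/r^2-1)+m(m-4)w\ge4(\mu-1)+m(m-4)w.$$

Let $k=\sqrt m$ and $z_\pm=(\ell\pm k\varphi)/2$. For $\xi=(a,X,z_+,z_-)$, consider the quadratic form
$$\Theta=k\,aX-z_+^2-z_-^2.$$
The equations above give
$$\begin{aligned}
\Theta'/k-(1+r^4)\Theta={}&r^4Aa^2+\big[X^2-k(1+r^4)aX\big]+\big[2r^4c^2z_+^2+4r^2az_+\big]\\
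&+\big[2(1+r^4s^2)z_-^2+8kr^4sc\,az_-\big].
\end{aligned}$$
Completing the three squares shows that the right side is positive definite if
$$A>\frac{m(u+u^{-1})^2}4+\frac{2u^2}{c^2}+mf.$$
This inequality follows from (7) and (8). By compactness there is $\varepsilon>0$ with
$$\Theta'\ge k(1+r^4)\Theta+\varepsilon|\xi|^2. \tag{9}$$

In particular, the cone $\Theta\ge0$ is forward invariant. Given a point of $\Lambda_E$, transport a nonzero vector of the cone from time $-n$ to time $0$, normalize it, and take a limit point as $n\to\infty$. This yields a nonzero solution $\xi^u(\tau)$ that lies in the cone for all $\tau$. The linear system has bounded coefficients, so (9) gives
$$\Theta(\tau)\ge\varepsilon\int_{\tau-1}^\tau|\xi^u|^2\ge\varepsilon_1|\xi^u(\tau)|^2,\qquad\Theta'\ge k\Theta.$$
Hence $|\xi^u(\tau+T)|\ge C^{-1}e^{kT/2}|\xi^u(\tau)|$ for all $\tau$ and all $T\ge0$, with $C$ uniform on $\Lambda_E$.

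The quantity $dH(\xi^u)$ is constant and tends to zero as $\tau\to-\infty$. So $\xi^u$ is tangent to $M_E$. The reversal provides a uniformly contracting tangent solution $\xi^s$. The vector field is bounded and bounded away from zero on $\Lambda_E$, because $E\ne E^*$. These three vectors have different growth, so they span $TM_E$ and define the hyperbolic splitting. $\square$

### 4.3 Proof of Theorem 3

*The set $\Lambda_E$ is one periodic orbit.* The eigenvalues $\nu$ at $Q$ solve $\nu^4+(4+m-m^2)\nu^2-m^3=0$, so $Q$ is a saddle-center. All complete orbits sufficiently near $Q$ lie on its two-dimensional center manifold. On that manifold the energy has a nondegenerate extremum at $Q$, and each nearby level curve is a hyperbolic periodic orbit [7]. By (6) the extremum is a minimum. By (6) and upper semicontinuity, $\Lambda_E$ equals this orbit when $E-E^*>0$ is small.

We now use structural stability [13, Chapter 5]. A compact, locally maximal hyperbolic set of a flow has a neighborhood in which the maximal invariant set of every $C^1$-close vector field is hyperbolic and orbit equivalent to it.

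Nearby regular energy levels can be identified near $\Lambda_E$. So Lemma 6 and upper semicontinuity show that the orbit equivalence class of $\Lambda_E$ is locally constant at each $E\in(E^*,-4]$. By connectedness, $\Lambda_E$ is a single hyperbolic periodic orbit $\gamma_+$ for $E^*<E<E_0$, with some $E_0>-4$. For $\alpha=2$ we have $E^*=-4$, and the local statement already gives this. Put $\gamma_-=-\gamma_+$.

By Theorem 1 and the reversal, $\gamma_\pm$ are the only solutions bounded on $\mathbb R$. A solution that stays in $\mathcal N_\pm$ has $\gamma_\pm$ as its limit set. This proves the decomposition of $M_E$.

*The stable manifolds are closed and embedded.* Since $\mathcal N_+\subset\mathcal B_0\cup\mathcal W^s_+\cup\mathcal B_+$, some neighborhood of $\mathcal W^s_+$ misses $\mathcal W^s_-\cup\mathcal B_-$. The symmetric statement also holds, and the basins are open. Hence each $\mathcal W^s_\pm$ is closed.

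Let $\mathcal U$ be a small neighborhood of $\gamma_+$. Points of $\mathcal W^s_+$ sufficiently near $\gamma_+$ never leave $\mathcal U$. Otherwise, since their forward orbits stay in $\mathcal N_+$, a limit of their first exit points would lie in $\Lambda_E\cap\partial\mathcal U$. So $\mathcal W^s_+$ coincides near $\gamma_+$ with the local stable manifold, which is embedded and analytic. The flow carries this property to all of $\mathcal W^s_+$.

*The two sides lie in different basins.* The local stable manifold cuts a tubular neighborhood of $\gamma_+$ into at most two components. Each is adjacent to all of it, and each lies in $\mathcal B_0$ or in $\mathcal B_+$. If only one basin occurred, its union with $\mathcal W^s_+$ would be open. Then no path in $\mathcal N_+$ could join $\mathcal B_0$ to $\mathcal B_+$.

However, $v>0$ on the segment $y=0$, $\rho\le x\le b$, because $E>E^*$. Moving along this segment while turning the velocity from left to right gives such a path. So both basins are adjacent to $\mathcal W^s_+$, and the boundary formulas follow. $\square$

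## 5 Orbit classification near zero energy

Now let $\alpha>2$. Fix $r_0<1<b$ with $e_{\rm in}(r_0)>0$ and $e_{\rm out}(b)>0$, and use them to define $D_0$ and $D_\pm$. We assume $-\Phi(b)<E<0$.

### 5.1 A surface of section

For $0<|x|\le b$ let $g(x)=\sqrt{2\Phi(|x|)+2E}>0$, and put $g(0)=\infty$. Where $|\dot x|\ge g(x)$, equation (2) gives $|\dot y|\le\sqrt m|x|$. Since $m>4$, the derivative
$$\tfrac12\tfrac d{dt}(\dot x^2-g^2)=\dot x\big(2\dot y+mx+mx(|x|^{-m}-w)\big) \tag{10}$$
is then nonzero and has the sign of $x\dot x$. Define the closed sets
$$O_\pm=D_\pm\cup\{0<\pm x\le b,\ \pm\dot x\ge g(x)\},\qquad\mathcal T=D_0\cup O_+\cup O_-,$$
$$N=\{r\ge r_0,\ |x|\le b,\ |\dot x|\le g(x)\},\qquad G=\{r=r_0,\ \dot r=0\}\cup\{|x|=b,\ \dot x=0\}.$$
Lemmas 1 and 2 and equation (10) have the following consequences.

- $O_\pm$ is forward invariant and contained in $\mathcal B_\pm$. A solution in $\mathcal T$ enters the interior of $\mathcal T$ immediately.
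- A solution in $N$ stays there until it meets $\mathcal T$, since at every other boundary point of $N$ the flow points strictly inwards.
- A solution through $G$ lies outside $N$ just before. So a solution that has stayed in $N$ for a positive time is not in $G$.

On $S=N\cap\{y=0\}$ we have $|\dot y|\ge\sqrt m|x|>2|x|$. Thus $S$ is transverse to the flow, and $p$ has the sign of $\dot y$ on $S$. The section consists of four rectangles $S^\uparrow_\pm,S^\downarrow_\pm$, where the arrow gives the sign of $\dot y$ and the subscript gives the sign of $x$.

For $\Gamma\in S^\uparrow$, let $T(\Gamma)\ge0$ be the first time its orbit meets $\mathcal T\cup S^\downarrow$, and let $P(\Gamma)$ be the point reached.

The time $T$ is finite. Otherwise the orbit stays in $N\cap\{y>0\}$ and is bounded by Lemma 3. By (4), $p$ decreases along it, so $y=\dot y=0$ on its limit set. This is impossible in $N$.

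The time $T$ is also continuous. It is lower semicontinuous because the target is closed. It is upper semicontinuous because the orbit immediately enters either the interior of $\mathcal T$ or the region $y<0$. Hence $P$ is continuous. We define $P$ on $S^\downarrow$ by symmetry.

### 5.2 Long excursions

**Lemma 7.** *There is $R>b$, depending only on $\alpha$ and $b$, with the following property. Let $-\Phi(R)/2\le E<0$, and let a solution start with $r=R$, $y>0$, $|x|\le b$ and $p=0$. Then $\dot x(0)\neq0$, and the solution enters $D_\sigma$, where $\sigma=\operatorname{sign}\dot x(0)$, before it meets the $x$-axis.*

*Proof.* Follow the solution until it enters $D_+\cup D_-$ or reaches $y=R/2$. During this time its speed is bounded independently of $E$ and of large $R$. So is
$$\zeta=\dot x+\lambda x+2p/\lambda.$$
By (5), initially $\dot x^2-\lambda^2x^2\ge\Phi(R)$. Hence $\sigma\zeta(0)\ge C^{-1}R^{-\alpha}$. By (4),
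$$\dot\zeta=\lambda\zeta-mw(x+2y/\lambda)=\lambda\zeta+O(R^{-\alpha-1}).$$
For large $R$, this gives $\sigma\zeta(t)\ge(2C)^{-1}R^{-\alpha}e^{\lambda t}$.

The time interval therefore has length $O(\log R)$, which is too short for $y$ to reach $R/2$. At its end we have $|x|=b$, $x\dot x\ge0$ and $p=O(R^{-\alpha-1}\log R)$. So $x$ has the sign of $\zeta$, which is $\sigma$. $\square$

Set $E_2=-\Phi(R)/2$, and assume $E_2\le E<0$ from now on. A *crossing* of $S^\uparrow_\sigma$ or $S^\downarrow_\sigma$ is a path in that rectangle which avoids $G$ and joins $O_\sigma$ to $D_0$.

**Lemma 8.** *Every crossing of $S^\uparrow_\sigma$ has two disjoint subpaths which $P$ maps to crossings of $S^\downarrow_+$ and $S^\downarrow_-$. The same holds with the arrows exchanged.*

*Proof.* Let $\eta:[0,1]\to S^\uparrow_\sigma$ be the crossing, with $\eta(0)\in O_\sigma$ and $\eta(1)\in D_0$. We first show that $P\circ\eta$ meets $O_{-\sigma}$.

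Stop the orbit of $\eta(h)$ when it first meets $\mathcal T\cup\{p=0\}$, and call that point $\tilde\eta(h)$. This happens no later than $T$, since $p<0$ on $S^\downarrow$. If $p=0$ there, then $y>0$ and $\dot p<0$. So the argument used for $T$ shows that $\tilde\eta$ is continuous. It lies in $N\cap\{y\ge0,\ p\ge0\}$ and avoids $G$.

We have $\dot x\ne0$ at every point of $\tilde\eta$ in $\mathcal T$. This is clear in $O_\pm\setminus G$. In $D_0\setminus G$, the equality $\dot x=0$ would give $y\dot y<0$. Then $\dot y=-v<-2|x|$, contrary to $p\ge0$.

Now $\sigma\dot x$ is positive at $\tilde\eta(0)=\eta(0)$ and negative at $\tilde\eta(1)=\eta(1)$. Let $h_0$ be its last zero. Then $p=0$ at $\tilde\eta(h_0)$, and (5) gives $\Phi(r)\le-E$, so $r>R$ there. Since $r=r_0$ at $\tilde\eta(1)$, there is $h_1>h_0$ at which $r=R$ and $\sigma\dot x<0$.

The point $\tilde\eta(h_1)$ is in neither $D_0$ nor $O_\sigma$. Either it lies in $O_{-\sigma}$, or $p=0$ there and Lemma 7 applies. In both cases $P(\eta(h_1))\in O_{-\sigma}$.

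Thus $P\circ\eta$ meets both $O_+$ and $O_-$. It avoids $G$ and lies in the union of the closed sets
$$O_+,\quad S^\downarrow_+,\quad D_0,\quad S^\downarrow_-,\quad O_-,$$
of which only consecutive ones intersect. Take a minimal parameter interval on which it joins $O_+$ to $D_0\cup O_-$. The interior of this subpath avoids $\mathcal T$. By connectedness and closedness, the subpath lies in $S^\downarrow_+$ and ends in $D_0$. The same argument gives a crossing of $S^\downarrow_-$. $\square$

### 5.3 Proof of Theorem 4

Let $K$ be the compact set of points of $S^\uparrow$ mapped by $P$ into $S^\downarrow$, together with the points of $S^\downarrow$ mapped into $S^\uparrow$. On $K$, the map $P$ is the first return map to $y=0$. By transversality it is locally the restriction of an analytic map. Hence it has a Lipschitz constant $C_0>2$ on $K$.

Fix a crossing $\eta$. Iterating Lemma 8 gives nested closed parameter intervals $J_{\omega_1\dots\omega_n}$, indexed by words in the signs $\pm$. On such an interval, $P^j\circ\eta$ lies in $K$ for $j<n$, and $P^n\circ\eta$ is a crossing with $\operatorname{sign}x=\omega_n$.

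For each infinite word $\omega$, the intersection $J_\omega$ of these intervals is nonempty, so every one-sided sequence is realized. Shifting and passing to a limit in $K$ realizes every two-sided sequence. Thus $P$, on a compact invariant set, has the full two-shift as a factor. The return times are bounded, so the flow has positive entropy. This proves part 1.

Let $\Delta=\partial\mathcal B_0\cap\partial\mathcal B_+\cap\partial\mathcal B_-$. The intervals $J_\omega$ are pairwise disjoint, so all but countably many are single points $h_\omega$. Each $\eta(J_{\omega_1\dots\omega_n})$ meets all three basins, at the endpoints of its two subintervals. The basins are open and disjoint, so $\eta(h_\omega)\in\Delta$.

If $\omega$ and $\omega'$ first differ at place $n$, the $n$-th images of the corresponding points are at least $2r_0$ apart. Therefore
$$|\eta(h_\omega)-\eta(h_{\omega'})|\ge2r_0C_0^{-n}.$$
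Give the space of words the metric $2^{-n}$. It has positive Hausdorff measure $\mathcal H^1$, even after a countable set is removed. The map $\eta(h_\omega)\mapsto\omega$ is Hölder with exponent $d=\log2/\log C_0$. It follows that every crossing meets $\Delta$ in a set of positive $\mathcal H^d$ measure.

Finally, the curves
$$\frac{\dot x}{g(x)}=j+\frac{x-r_0}{b-r_0},\qquad r_0\le x\le b,\quad-1<j<0,$$
are disjoint crossings of $S^\uparrow_+$. Together with a short flow time $t$, they give smooth coordinates $(x,j,t)$ on a box in $M_E$. Since $\Delta$ is invariant, it meets every fiber of the projection to $(j,t)$ in a set of positive $\mathcal H^d$ measure. Eilenberg's inequality [14, 2.10.25] states that, for a Lipschitz map $\pi$ to $\mathbb R^2$,
$$\int^*\mathcal H^d\big(\Delta\cap\pi^{-1}(q)\big)\,dq\le C\,\mathcal H^{d+2}(\Delta).$$
Hence $\dim_H\Delta\ge2+d$. $\square$

## 6 Conclusions

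For the Hill problem with strong potential, in the units of (1), we have proved the following.

1. The no-return property holds for all $\alpha\ge2$ and $E<E_1$.
2. At negative energy, every escape is exponential if $\alpha>2$, while the distance grows like $t^3$ if $\alpha=2$.
3. From $E^*$ up to an energy beyond $-4$, the basin boundaries are the analytic stable manifolds of two periodic orbits.
4. For every $\alpha>2$, the boundaries are fractal at all negative energies close to zero. The smoothness reported in [4] therefore requires a restriction on the energy as well as on the exponent.

We do not claim that the thresholds $-4$ and $E_1$ are optimal, and we have not computed $E_2$. The first energy at which smoothness fails remains unknown. So does the validity of Theorem 4 for $\alpha=2$, where Lemma 7 loses its exponential instability.
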